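\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\ex}{{\rm ex}}
\newcommand{\cB}{\mathcal{B}}

\title{Stability results for arbitrary forbidden graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H$ have chromatic number $k+1\ge3$, and consider $H$-free graphs with $n$ vertices and at least $\ex(n,H)-f$ edges. Roberts and Scott asked for sharp bounds, for every $H$, on the distance of such graphs from the Tur\'an graph and on their distance from being $k$-partite. We solve the first problem for every $H$. We solve the second for every $H$ when $f\ge n^{2-\epsilon}$, where the answer always has order $f^{3/2}n^{-1}$ or $f^2n^{-2}$. For smaller $f$ we reduce it to a problem of Zarankiewicz type, which we solve for octahedra of every dimension. Such problems cannot be avoided, even if $H$ has a critical edge: the case left open by Roberts and Scott encodes unbalanced Zarankiewicz numbers of every bipartite graph, and includes a graph for which the answer is not a power law.
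\end{abstract}

\section{Introduction}

Write $T_k(n)$ for the $k$-partite Tur\'an graph on $n$ vertices, $t_k(n)$ for its number of edges, and $\ex(n,H)$ for the largest number of edges in an $H$-free graph on $n$ vertices. The \emph{distance} between two graphs of the same order is the least number of edge additions and deletions that turn one into a copy of the other. Our starting point is the stability theorem.

\begin{thm}[Erd\H{o}s--Simonovits \cite{Erd,Sim68}]\label{es}
Let $\chi(H)=k+1\ge3$ and $\epsilon>0$. There is $\delta>0$ such that, for large $n$, every $H$-free graph with $n$ vertices and at least $t_k(n)-\delta n^2$ edges is within distance $\epsilon n^2$ of $T_k(n)$.
\end{thm}

There are two natural ways to quantify this. Among $H$-free graphs with $n$ vertices and at least $\ex(n,H)-f$ edges, let $E_H(n,f)$ be the largest distance from $T_k(n)$, and let $D_H(n,f)$ be the largest number of edge deletions needed to reach a $k$-partite graph. Both are at least the \emph{surplus}
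\[
 \sigma=\sigma_H(n)=\ex(n,H)-t_k(n).
\]
It is classical that $\sigma=O(n^{2-1/|H|})$ \cite{Erd,Sim68}. Simonovits \cite{Sim74} showed that $\sigma=0$ for large $n$ if $H$ has a \emph{critical edge}, that is, an edge whose deletion lowers the chromatic number.

For cliques, F\"uredi \cite{Fur} proved that $D_H(n,f)\le f$. For small $f/n^2$, the function was later found asymptotically by Balogh, Clemen, Lavrov, Lidick\'y and Pfender \cite{BCLLP}, and exactly by Kor\'andi, Roberts and Scott \cite{KRS}. For all $H$ with a critical edge, Roberts and Scott \cite{RS} proved that $E_H(n,f)=O(nf^{1/2})$ and that, for $2n\le f=o(n^2)$,
\begin{equation}\label{rs}
 \Omega(f^2n^{-2})\le D_H(n,f)\le O(f^{3/2}n^{-1}).
\end{equation}
Their sharpness results involve the Mycielskian $M_k$ of $K_k$. This is the $(k+1)$-chromatic graph consisting of a clique $y_1,\dots,y_k$, vertices $x_1,\dots,x_k$ with $x_i$ joined to $y_j$ for $j\ne i$, and a vertex $u$ joined to every $x_i$. The upper bound in \eqref{rs} is attained if $H$ has no homomorphism to $M_k$, and the lower bound is attained if there is a homomorphism sending just one vertex to $u$. Roberts and Scott asked what happens for the other graphs with a critical edge. They also asked for sharp results on both $E_H$ and $D_H$ for all graphs $H$. These questions are the subject of this paper.

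In the statements below, $H$ is fixed, $\chi(H)=k+1\ge3$ and $n$ is large. The constant $C$ is sufficiently large, and $\delta>0$ is sufficiently small, in terms of $H$. We first determine the distance from the Tur\'an graph.

\begin{thm}\label{turan}
Let $c_k=(8\lfloor k^2/4\rfloor/k^3)^{1/2}$. For every $H$ and $0\le f\le\delta n^2$,
\[
 E_H(n,f)=c_k\,nf^{1/2}+O(\sigma+n+f).
\]
In particular, $E_H(n,f)=\Theta(\sigma+nf^{1/2})$ for $C\le f\le\delta n^2$.
\end{thm}

Note that the surplus is not under the square root. When $f$ is large, the distance from being $k$-partite also has a simple description.\footnote{The upper bound in \cite[Theorem 1.8]{RS} needs an extra term $f^2n^{-2}$, as otherwise it contradicts \eqref{rs} at $f=n^2/\log n$. With this term restored, the argument there gives the first case of Theorem \ref{dich} for graphs with a critical edge.}

\begin{thm}\label{dich}
For every $H$ there is $\epsilon>0$ such that, for $n^{2-\epsilon}\le f\le\delta n^2$,
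\[
 D_H(n,f)=\begin{cases}
 \Theta(f^2n^{-2})&\text{if $H$ has a homomorphism to $M_k$,}\\
 \Theta(f^{3/2}n^{-1})&\text{otherwise.}
 \end{cases}
\]
\end{thm}

To describe the whole range we need a definition. A \emph{box system} $\cB$ consists of disjoint sets of \emph{points} $X_1,\dots,X_k$, a set of \emph{bad} pairs of points from different sets, and a family of \emph{boxes} $N_1(u)\times\dots\times N_k(u)$ indexed by $u\in S$. Here $N_i(u)\subseteq X_i$, and these $k$ sets have a common size $d(u)\ge1$, called the \emph{side} of the box. The \emph{weight} of $\cB$ is $\sum_u d(u)$.

Form a graph $G(\cB)$ as follows. Enlarge each $X_i$ to a class by adding $|H|$ \emph{spare} vertices. Join all pairs from different classes except the bad ones, and add each $u\in S$ as a vertex with neighbourhood $\bigcup_iN_i(u)$. We call $\cB$ \emph{$H$-free} if $G(\cB)$ is $H$-free; adding more spare vertices does not affect this. Let $Z_H(n,f)$ be the largest weight of an $H$-free system with all $|X_i|\le n$, at most $f$ bad pairs and at most $f/n$ boxes.

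\begin{thm}\label{red}
For every $H$ and $Cn\le f\le\delta n^2$,
\[
 D_H(n,f)=\Theta\big(\sigma+f^2n^{-2}+Z_H(n,f)\big).
\]
\end{thm}

The next result comes from estimating $Z_H$. Its exponents depend only on $k$ and the size of one colour class.

\begin{thm}\label{three}
Let $Cn\le f\le\delta n^2$ and $a\ge2$. If $H$ has a proper $(k+1)$-colouring in which some colour is used at most $a$ times, then
\[
 D_H(n,f)=O\big(\sigma+f^{1-1/k}n^{1/k}+f^{1+1/a}n^{-2/a}\big).
\]
If moreover $a=2$ and $H$ contains the complete $(k+1)$-partite graph $K_{2,\dots,2}$, then
\[
 D_H(n,f)=\Theta\big(\sigma+f^{1-1/k}n^{1/k}+f^{3/2}n^{-1}\big).
\]
\end{thm}

For the octahedron $K_{2,\dots,2}$ we have $\sigma=\Theta(n^{3/2})$ \cite{Oct}, so the answer is explicit. If $k\ge5$, each of the three terms dominates on a polynomial range of $f$.

We now return to graphs with a critical edge. Their Tur\'an numbers do not involve any bipartite extremal problem, so one might expect a short list of possible orders for $D_H$. This is far from the truth. Let $F$ be a bipartite graph with a specified first and second class and no isolated vertices. Write $z(s,w;F)$ for the largest number of edges in a bipartite graph with classes of sizes $\lfloor s\rfloor$ and $\lfloor w\rfloor$ that has no copy of $F$ respecting the order of the classes.

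\begin{thm}\label{zar}
For every $k\ge3$ and every such $F$ there is a graph $H$ with a critical edge and $\chi(H)=k+1$ such that, for $Cn\le f\le\delta n^2$,
\[
 D_H(n,f)=\Theta\big(f^2n^{-2}+z(f/n,f^{1/2};F)\big).
\]
\end{thm}

For example, take $F=K_{a,t}$ with $a\ge3$ and $t>(a-1)!$. The K\H{o}v\'ari--S\'os--Tur\'an theorem \cite{KST} and the norm graphs of \cite{ARS} give $z(s,w;F)=\Theta(w+sw^{1-1/a})$ for $1\le s\le w$. Hence
\[
 D_H(n,f)=\Theta\big(f^{1/2}+f^{3/2-1/(2a)}n^{-1}+f^2n^{-2}\big),
\]
and infinitely many exponents occur between those in \eqref{rs}. The order need not be a power at all.

\begin{thm}\label{behrend}
There is a $4$-chromatic graph $H$ with a critical edge such that, for every fixed $0<\gamma<1/2$,
\[
 n^{1/2+\gamma-o(1)}\le D_H(n,n^{1+\gamma})=o(n^{1/2+\gamma}).
\]
\end{thm}

Section \ref{upper} proves the upper bounds in Theorems \ref{turan}--\ref{three}. Section \ref{lower} gives the matching constructions and proves Theorems \ref{zar} and \ref{behrend}. Section \ref{conc} discusses what remains open.

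Related forms of stability appear in Norin and Yepremyan \cite{NY}. For the surplus and its connection with bipartite problems, see F\"uredi and Simonovits \cite{FS} and the recent paper of Xu \cite{Xu}.

Throughout, $h=|H|$, and implied constants depend only on $H$ unless we say otherwise. We write $\|x\|$ for the Euclidean norm and $x^+=\max(x,0)$.

\section{Upper Bounds}\label{upper}

We begin with box systems. Call a system \emph{$(a,t)$-sparse} if there do not exist distinct $u_1,\dots,u_a\in S$ and $t$-sets $T_i\subseteq N_i(u_1)\cap\dots\cap N_i(u_a)$, for $i\in[k]$, such that $\bigcup_iT_i$ contains no bad pair.

Part (i) of the next lemma is a count in the style of \cite{KST}, as used in \cite{RS}. Part (ii) needs more care, since the bad pairs may be concentrated exactly where the boxes overlap.

\begin{lem}\label{boxes}
For $k\ge2$ and $a,t\ge1$ there is $K$ with the following property. Suppose that an $(a,t)$-sparse system has all $|X_i|\le n$, at most $m$ bad pairs, where $m\ge1$, and $s$ boxes, all of side $d$.
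\begin{enumerate}
\item[(i)] If $d\ge Km^{1/2}$, then $s\le2(a-1)(n/d)^{tk}$.
\item[(ii)] If $a\ge2$, $m\ge n$ and $d^a\ge Kmn^{a-2}$, then $s\le K(n/d)^k$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Fix $u$ and choose $t$ independent uniform points from each $N_i(u)$. The probability of a repeated point or a bad pair is at most $kt^2/d+k^2t^2m/d^2\le1/2$. So each box contains at least $d^{tk}/2$ sequences with neither defect. There are at most $n^{tk}$ such sequences, and each belongs to at most $a-1$ boxes.

(ii) Suppose that $s>K(n/d)^k$. For a point $y$, let $\beta(y)$ be the number of bad pairs containing $y$, and put
\[
 b(y)=\beta(y)+m/n,\qquad w(y)=1/b(y).
\]
Then $w(y)\le n/m\le1$ and $\sum_{y\in X_i}b(y)\le2m$. For $J\subseteq[k]$ and $x\in\prod_{i\in J}X_i$, let $\mu(x)$ be the number of $u$ with $x_i\in N_i(u)$ for all $i\in J$. Put $w(x)=\prod_{i\in J}w(x_i)$ and
\[
 \Sigma_J=\sum_x\mu(x)^aw(x).
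\]
If $i\notin J$, then $\sum_{y\in X_i}\mu(x,y)=d\mu(x)$. H\"older's inequality and concavity give
\[
 (d\mu(x))^a\le\Big(\sum_{y\in X_i}\mu(x,y)^aw(y)\Big)\Big(\sum_{y\in X_i}b(y)^{\frac1{a-1}}\Big)^{a-1}
 \le2mn^{a-2}\sum_{y\in X_i}\mu(x,y)^aw(y).
\]
Thus $\Sigma_{J\cup\{i\}}\ge\kappa\Sigma_J$, where $\kappa=d^a/(2mn^{a-2})\ge K/2$. Writing $\Sigma=\Sigma_{[k]}$ and noting that $\Sigma_\emptyset=s^a$, we obtain
\begin{equation}\label{holder}
 \Sigma_{[k]\setminus\{i\}}\le\Sigma/\kappa
 \qquad\text{and}\qquad \Sigma\ge\kappa^ks^a.
\end{equation}

For $A=(u_1,\dots,u_a)\in S^a$, let $W_i(A)$ be the sum of $w$ over $\bigcap_jN_i(u_j)$. Then $\Sigma_J=\sum_A\prod_{i\in J}W_i(A)$. Choose $A$ with probability $\prod_{i=1}^kW_i(A)/\Sigma$. Then independently choose $t$ points from each $\bigcap_jN_i(u_j)$, with probabilities proportional to $w$. If we specify one sample in each class, the resulting $k$-tuple equals $x$ with probability $\mu(x)^aw(x)/\Sigma$. We estimate three kinds of failure.

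\emph{Two given samples from $X_i$ coincide.} Given $A$, this has probability at most $1/W_i(A)$, as $w\le1$. So its probability is at most $\Sigma_{[k]\setminus\{i\}}/\Sigma\le1/\kappa$.

\emph{Given samples $x_i\in X_i$ and $x_j\in X_j$ form a bad pair.} Consider first the event that this happens and $b(x_i)\ge b(x_j)$. For fixed $x_j$, the sum of $w(x_i)$ over all such $x_i$ is at most $\beta(x_j)/b(x_j)\le1$. Omitting the $i$th coordinate does not decrease $\mu$, so the event has probability at most $\Sigma_{[k]\setminus\{i\}}/\Sigma\le1/\kappa$. The case $b(x_j)\ge b(x_i)$ is symmetric, so the total is at most $2/\kappa$.

\emph{Two given entries of $A$ coincide.} By H\"older's inequality and \eqref{holder}, this has probability
\[
 \frac{\sum_x\mu(x)^{a-1}w(x)}{\Sigma}
 \le\left(\frac{\sum_x\mu(x)w(x)}{\Sigma}\right)^{\frac1{a-1}}
 \le\left(\frac{sd^k(n/m)^k}{\kappa^ks^a}\right)^{\frac1{a-1}}
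 \le\frac{2^kn^k}{sd^k}<\frac{2^k}{K}.
\]

For large $K$, with positive probability no failure occurs. This contradicts $(a,t)$-sparseness.
\end{proof}

If the boxes have sides $d_1\ge d_2\ge\cdots$, we can apply the lemma to the first $j$ boxes, trimmed to side $d_j$. This bounds $d_j$. Summing over $j$, an $(a,t)$-sparse system with all $|X_i|\le n$, at most $m$ bad pairs and at most $s$ boxes has weight
\begin{equation}\label{w1}
 O\big(sm^{1/2}+ns^{1-1/(tk)}\big).
\end{equation}
If $a\ge2$ and $m\ge n$, its weight is also
\begin{equation}\label{w2}
 O\big(s(mn^{a-2})^{1/a}+ns^{1-1/k}\big).
\end{equation}
The constants here depend on $a$, $t$ and $k$. We will also need to rescale box systems.

\begin{lem}\label{shrink}
Fix $0<c<1$. Suppose that an $H$-free system has weight $W$, all $|X_i|\le n$, at most $m$ bad pairs and at most $s$ boxes, where $cs\ge1$. Then there is an $H$-free system with all $|X_i|\le cn$, at most $cm$ bad pairs, at most $cs$ boxes and weight $\Omega_c(W)-O_c(s)$.
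\end{lem}

\begin{proof}
Keep only the $\lfloor cs\rfloor$ largest boxes, and discard those of side less than a large constant $d_0=d_0(c,k)$. Weight at least $cW/2-d_0s$ remains. Now retain each point independently with probability $p=c/(4k+4)$. By Markov's inequality, the required bounds on points and bad pairs hold with probability at least $3/4$.

A box of side $d\ge d_0$ retains at least $pd/2$ points in every class with probability at least $3/4$. So with probability at least $1/2$, the boxes with this property carry at least half of the remaining weight. Take an outcome in which both events occur, and trim these boxes so that their factors have equal size.
\end{proof}

We now turn to graphs. Given a partition $V_1,\dots,V_k$ of an $n$-vertex graph $G$, write $|V_i|=n/k+x_i$. Let $I$ be the number of edges inside classes, and $B$ the number of non-adjacent pairs from different classes. Then
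\begin{equation}\label{count}
 e(G)=\Big(1-\frac1k\Big)\frac{n^2}{2}-\frac{\|x\|^2}{2}+I-B.
\end{equation}
The following lemma uses classical arguments of Erd\H{o}s and Simonovits; compare \cite{NY} and \cite[Lemma 2.3]{RS}.

\begin{lem}\label{structure}
Let $G$ be $H$-free with $e(G)\ge\ex(n,H)-f$, where $0\le f\le\delta n^2$, and put $\Phi=\sigma+n+f$. Choose a partition minimising $I$. Let $S$ be the set of vertices with more than $n/(4kh)$ non-neighbours outside their own class, and let $X_i=V_i\setminus S$. Then
\begin{enumerate}
\item[(i)] $|x_i|\le n/(100k)$, and any $h$ vertices of $\bigcup_{j\ne i}X_j$ have at least $n/(2k)$ common neighbours in $X_i$;
\item[(ii)] each $X_i$ spans $O(\sigma)$ edges;
\item[(iii)] $I+B=O(\Phi)$ and $|S|=O(\Phi/n)$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\eta=1/(4kh)$, and let $\epsilon$ be sufficiently small in terms of $H$. For small $\delta\le\epsilon$, Theorem \ref{es} gives $I\le\epsilon n^2$. Since $e(G)\ge t_k(n)-f$, we have $B\le I+f\le2\epsilon n^2$ and $\|x\|^2\le4\epsilon n^2+O(1)$. Also $|S|\le2B/(\eta n)\le n/(100k)$. This gives (i).

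For (ii), choose $Y\subseteq X_i$ of size $\lfloor n/(2k)\rfloor$ spanning $\Omega(e(G[X_i]))$ edges, and insert $G[Y]$ into the $i$th class of $T_k(n)$. Suppose the resulting graph contains $H$. Keep the vertices of this copy that lie in $Y$, and use (i) to move the others, one at a time, into the corresponding sets $X_j$. This produces a copy of $H$ in $G$, which is impossible. Hence $e(G[Y])\le\sigma$.

For (iii), a vertex with more than $\eta n/4$ neighbours in its own class has that many in every class, by the choice of partition. Its neighbourhood therefore contains a box of side $\lceil\eta n/4\rceil$. Declare the non-adjacent pairs from different classes to be bad. These boxes then form an $(h,h)$-sparse system, since $G$ is $H$-free. By Lemma \ref{boxes}(i) there are only $O(1)$ such vertices. Consequently
\[
 I\le O(\sigma)+O(n)+|S|\eta n/4\le O(\sigma+n)+B/2.
\]
Together with $B\le I+f$ and $|S|\le2B/(\eta n)$, this proves (iii).
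\end{proof}

Next we change the class sizes while retaining almost all of the surplus, using a form of symmetrisation \cite{Sim68}. Call $y\in\mathbb R^k$ \emph{admissible} if the numbers $n/k+y_i$ are integers with sum $n$ and all $|y_i|\le n/(4k)$. Write $K(y)$ for the complete $k$-partite graph with these class sizes.

\begin{lem}\label{resize}
In the setting of Lemma \ref{structure}, for every admissible $y$ there is an $H$-free graph $G'$ within distance $O(\Phi)$ of $K(y)$ such that
\[
 e(G')\ge e(G)+\tfrac12\big(\|x\|^2-\|y\|^2\big)-O\big(\|x-y\|\Phi/n\big).
\]
\end{lem}

\begin{proof}
Call a vertex \emph{typical} if it lies in at most $200k(I+B)/n=O(\Phi/n)$ of the pairs counted by $I+B$. All but $n/(100k)$ vertices are typical. As $\Phi/n^2$ is small, we can greedily choose $h$-sets $Q_i\subseteq V_i$ of typical vertices that are completely joined to one another.

For each $i$ with $y_i>x_i$, add $y_i-x_i$ new vertices to $V_i$. Join them to the new vertices of all other classes, and to the common neighbours of $Q_i$ outside $V_i$. No copy of $H$ arises, since its new vertices could be replaced by unused vertices of the corresponding sets $Q_i$. For each $i$ with $y_i<x_i$, now delete $x_i-y_i$ typical vertices from $V_i$.

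Each addition or deletion changes $I$ and $B$ by $O(\Phi/n)$. The result follows from \eqref{count}.
\end{proof}

\begin{lem}\label{dist}
For admissible $x$, the distance between $K(x)$ and $T_k(n)$ is
\[
 \frac{2n}{k}\sum_ix_i^++O(\|x\|^2+n).
\]
\end{lem}

\begin{proof}
We can balance the classes by moving $\sum_ix_i^++O(1)$ vertices, each move changing $2n/k+O(\|x\|+1)$ pairs.

Conversely, let $V_i$ be the classes of $K(x)$, let $U_j$ be those of a Tur\'an graph on the same vertices, and put $a_{ij}=|V_i\cap U_j|$. The number of pairs on which the graphs differ is
\[
 \frac12\sum_i|V_i|^2+\frac12\sum_j|U_j|^2-\sum_{i,j}a_{ij}^2\ge\frac{n^2}{k}-\sum_{i,j}a_{ij}^2.
\]
If $x_i\le0$, then $\sum_ja_{ij}^2\le(n/k+x_i)^2$. If $x_i>0$, convexity gives $\sum_ja_{ij}^2\le\lceil n/k\rceil^2+x_i^2$. Sum over $i$ and use $\sum_ix_i=0$.
\end{proof}

If $\sum_ix_i=0$ and exactly $j\ge1$ coordinates are positive, the Cauchy--Schwarz inequality gives $\|x\|^2\ge(\frac1j+\frac1{k-j})(\sum_ix_i^+)^2$. Hence
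\begin{equation}\label{cs}
 \frac2k\sum_ix_i^+\le\frac{c_k}{\sqrt2}\|x\|.
\end{equation}
Equality holds if $\lfloor k/2\rfloor$ coordinates share one positive value and the rest share one negative value.

\begin{proof}[\bf Proof of the upper bound in Theorem \ref{turan}]
Let $G$ be as in Lemma \ref{structure}, and apply Lemma \ref{resize} with all $|y_i|<1$. Since $e(G')\le\ex(n,H)\le e(G)+f$, we get $\|x\|^2\le2f+O((\|x\|+1)\Phi/n)$. Thus
\begin{equation}\label{balance}
 \|x\|\le(2f)^{1/2}+O(\Phi/n).
\end{equation}
The graph $G$ is within distance $O(\Phi)$ of $K(x)$. By Lemma \ref{dist} and \eqref{cs}, its distance from $T_k(n)$ is at most $c_knf^{1/2}+O(\Phi)$.
\end{proof}

\begin{proof}[\bf Proof of the upper bound in Theorem \ref{red}]
Apply Lemma \ref{structure}. If $f\le\sigma$, then $I=O(\sigma)$ and we are done, so assume $f>\sigma$. Then $\Phi=O(f)$.

For $u\in S$, let $d(u)$ be the least number of neighbours of $u$ in any $X_i$. Putting each $u$ in a class attaining this minimum shows that $G$ becomes $k$-partite after deleting at most
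\[
 O(\sigma)+|S|^2+\sum_{u\in S}d(u)
\]
edges. For each $u$ with $d(u)\ge1$, choose $d(u)$ of its neighbours in each $X_i$ to form a box. Declare the non-adjacent pairs from different sets $X_i$ to be bad. This system is $H$-free, since by Lemma \ref{structure}(i) the spare vertices in a copy of $H$ could be replaced, one at a time, by vertices of $G$.

There are $O(f)$ bad pairs and $O(f/n)$ boxes, so Lemma \ref{shrink} gives $\sum_ud(u)=O(Z_H(n,f)+f/n)$. Finally, $|S|^2=O(f^2n^{-2})$.
\end{proof}

\begin{proof}[\bf Proof of the upper bounds in Theorems \ref{dich} and \ref{three}]
Put $s=f/n$. Every $H$-free system is $(h,h)$-sparse, so \eqref{w1} gives
\[
 Z_H(n,f)=O\big(f^{3/2}n^{-1}+ns^{1-1/(hk)}\big).
\]
Now suppose that $H$ has a homomorphism to $M_k$. If $h$ boxes share $h$ points in every class, then with the spare vertices they give the $h$-fold blow-up of $M_k$, whichever pairs are bad. So an $H$-free system remains $(h,h)$-sparse when its set of bad pairs is replaced by the empty set. Taking $m=1$ in \eqref{w1} gives $Z_H(n,f)=O(ns^{1-1/(hk)})$.

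For $\epsilon=1/(2hk)$ and $f\ge n^{2-\epsilon}$, both $\sigma$ and $ns^{1-1/(hk)}$ are $O(f^2n^{-2})$. The upper bound in Theorem \ref{red} now gives both upper bounds in Theorem \ref{dich}.

In Theorem \ref{three}, every $H$-free system is $(a,h)$-sparse. Apply \eqref{w2} with $m=f$, and note that $f^2n^{-2}\le f^{1+1/a}n^{-2/a}$.
\end{proof}

\section{Lower Bounds}\label{lower}

We first complete the proofs of Theorems \ref{turan}--\ref{three}.

\begin{proof}[\bf Proof of the lower bound in Theorem \ref{turan}]
Let $G$ be extremal and put $\Phi_0=\sigma+n$. By \eqref{balance}, its partition has $\|x\|=O(\Phi_0/n)$. So for some constant $K\ge k$ and every admissible $y$, Lemma \ref{resize} gives an $H$-free graph $G'$ within distance $O(\Phi_0)$ of $K(y)$ with
\[
 e(G')\ge\ex(n,H)-\tfrac12\big(\|y\|+K\Phi_0/n\big)^2.
\]
Put $r=(2f)^{1/2}-2K\Phi_0/n$. If $r\le0$, then $nf^{1/2}=O(\Phi_0)$ and there is nothing to prove. Otherwise take a vector of length $r$ attaining equality in \eqref{cs}, and round it to an admissible $y$, changing each coordinate by at most $1$. Then $e(G')\ge\ex(n,H)-f$. By Lemma \ref{dist}, the distance from $G'$ to $T_k(n)$ is at least $c_knf^{1/2}-O(\sigma+n+f)$.

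For $C\le f\le\delta n^2$ this is at least $\frac12c_knf^{1/2}-O(\sigma)$. Together with $E_H(n,f)\ge\sigma$, this gives the final assertion of the theorem.
\end{proof}

\begin{proof}[\bf Proof of the lower bound in Theorem \ref{red}]
We have $D_H(n,f)\ge\sigma$, and both $f^2n^{-2}$ and $Z_H(n,f)$ are at most $f$. We may therefore assume $f\ge2\sigma$. It is then enough to construct graphs with at least $t_k(n)-f/2$ edges.

Fix a graph $J$ with chromatic number greater than $k$ and girth greater than $h$ \cite{Girth}. Blow up each of its vertices to a set of size $b=\lfloor f/(2n|J|)\rfloor$, and place a disjoint $k$-partite Tur\'an graph on the remaining vertices. This graph has enough edges, and it is $H$-free because any $h$ of its vertices span a $k$-colourable graph. A random transversal copy of $J$ uses each edge of the blow-up with probability $b^{-2}$. So at least $b^2=\Omega(f^2n^{-2})$ deletions are needed to make it $k$-partite.

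Next, Lemma \ref{shrink} gives an $H$-free system $\cB$ with all $|X_i|\le n/(2k)$, at most $f/4$ bad pairs, at most $f/(4n)$ boxes, and weight
\[
 W=\Omega(Z_H(n,f))-O(f/n).
\]
We may assume $W>0$. Add spare vertices to $G(\cB)$ until it has $n$ vertices and its $k$ classes are as equal as possible. The resulting graph is $H$-free, has at least $t_k(n)-f/2$ edges, and has at least $n/(3k)$ spare vertices in each class.

We average over copies of $M_k$, as in \cite{RS}. Choose $u\in S$ with probability $d(u)/W$. For each $i$, choose a uniform point of $N_i(u)$ and a uniform spare vertex of the $i$th class. These vertices carry a copy of $M_k$. The probability that it uses a given edge is at most
\[
 \max\left\{\frac1W,\ \frac{|S|}{W}\cdot\frac{3k}{n},\ \frac{9k^2}{n^2}\right\}=\frac1W,
\]
since $|S|\le\delta n$ and $W\le\delta n^2$. Every copy of $M_k$ must lose an edge, so at least $W$ deletions are needed. The two constructions together prove the theorem.
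\end{proof}

\begin{proof}[\bf Proof of the lower bounds in Theorems \ref{dich} and \ref{three}]
The terms $\sigma$ and $f^2n^{-2}$ are supplied by Theorem \ref{red}.

Suppose that $H$ has no homomorphism to $M_k$, which is certainly so if $H$ contains $K_{k+1}$. Following \cite{RS}, take $|X_i|=\lfloor f^{1/2}/k\rfloor$, make all pairs from different sets bad, and take $\lfloor f/n\rfloor$ copies of the box $X_1\times\dots\times X_k$. The associated graph is a blow-up of $M_k$, so $Z_H(n,f)=\Omega(f^{3/2}n^{-1})$.

Finally, suppose that $H$ contains $K_{2,\dots,2}$. We adapt the digit construction of \cite[Section 4]{RS}. Let each $X_i$ consist of $q=\lfloor(f/n)^{1/k}\rfloor$ blocks of size $\lfloor n/q\rfloor$. Take no bad pairs, and take the $q^k$ products of blocks as boxes. Every $K_{k+1}$ in the associated graph meets $S$, so a copy of $K_{2,\dots,2}$ would have a whole part in $S$. The two corresponding boxes would then intersect, but our boxes are disjoint. Hence
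\[
 Z_H(n,f)\ge q^k\lfloor n/q\rfloor=\Omega(f^{1-1/k}n^{1/k}).\qedhere
\]
\end{proof}

We now show that a single graph with a critical edge can forbid any finite list of configurations of boxes. Let $k\ge3$. A \emph{pattern} is a graph $P$ with a non-empty independent set $A$ of \emph{apexes} and a proper colouring of $P-A$ by $[k]$, such that
\begin{itemize}
\item every apex has neighbours of all $k$ colours;
\item every other vertex is adjacent to an apex;
\item no edge joins colours $1$ and $2$.
\end{itemize}
A box system $\cB$ \emph{contains} $P$ if, for some permutation $\pi$ of $[k]$, there is an embedding of $P$ in $G(\cB)$ that maps $A$ into $S$ and each colour $i$ into $X_{\pi(i)}$.

\begin{lem}\label{gadget}
For every finite non-empty list of patterns there is a graph $H$ with a critical edge and $\chi(H)=k+1$ such that
\begin{enumerate}
\item[(i)] an $H$-free system contains no pattern from the list;
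\item[(ii)] a system that contains no pattern from the list, and in which all pairs of points from different sets are bad, is $H$-free.
\end{enumerate}
\end{lem}

\begin{proof}
By repeating patterns, we may assume the list is $P_1,\dots,P_r$ with $r\ge3$ odd. Let $A_j$ be the set of apexes of $P_j$. We link the patterns by standard colouring gadgets. Start with disjoint copies of the $P_j$, a clique $v_1,\dots,v_k$, and a cycle $p_1\dots p_r$. For each $j$, do the following.
\begin{itemize}
\item Join $p_j$ to every $v_i$ with $i\ge4$, and add two new vertices forming a triangle with $p_j$.
\item Add a vertex $z_j$, joined to $p_j$ and to $v_3,\dots,v_k$.
\item Add a clique $Q_j$ on $k-1$ vertices, completely joined to $z_j$ and to the vertices of colour $2$ in $P_j$.
\item For $i\ne2$, join each vertex of colour $i$ in $P_j$ to every $v_l$ with $l\ne i$.
\end{itemize}
Call the resulting graph $H$. Every vertex that is not an apex lies in a triangle.

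Let $U$ be a set of apexes, and consider a proper $k$-colouring of $H-U$, with colours named so that $v_i$ has colour $i$. Each $z_j$ has colour $1$ or $2$. They cannot all have colour $1$, as then the odd cycle would use only colours $2$ and $3$. So some $z_j$ has colour $2$. Then every vertex of $P_j-A_j$ has its prescribed colour, and no colour is available for any vertex of $A_j$. Thus
\begin{equation}\label{forced}
 \text{for some $j$, we have $A_j\subseteq U$ and $P_j-A_j$ has its prescribed colouring.}
\end{equation}
Taking $U=\emptyset$ shows that $\chi(H)>k$.

On the other hand, if $z_j$ is given colour $1$, then all of $P_j$ can be coloured: change its colour $2$ to $1$, and give its apexes colour $2$. If we delete an edge of the cycle, we can do this for every $j$ and colour the remaining path with $2$ and $3$. So this edge is critical and $\chi(H)=k+1$.

Similarly, $H-A_j$ has a proper $k$-colouring extending the prescribed colouring of $P_j-A_j$. To see this, give $z_j$ colour $2$ and $p_j$ colour $1$, and treat the other patterns and the rest of the cycle as before. If a system contains $P_j$, we can therefore extend it to $H$ by sending all other vertices to spare vertices of the appropriate classes. This proves (i).

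For (ii), suppose that $H\subseteq G(\cB)$, and let $U$ be the set of its vertices in $S$. No vertex of $S$ lies in a triangle, so $U$ consists of apexes. The classes give a proper $k$-colouring of $H-U$, and \eqref{forced} shows that $\cB$ contains some $P_j$.
\end{proof}

One pattern will be used to confine all the boxes to a small set of points. Let $P_0$ have two apexes with disjoint neighbourhoods, each consisting of one vertex of every colour. It has one further edge, from the neighbour of colour $1$ of the first apex to the neighbour of colour $3$ of the second. A system in which all pairs of points from different sets are bad does not contain $P_0$.

\begin{lem}\label{confine}
Let $H$ be given by Lemma \ref{gadget} for a list that includes $P_0$. Suppose that an $H$-free system has at most $f$ bad pairs, where $f\ge1$, that all sides are at least $h$, and that every point lies in some $N_i(u)$. Then $|X_i||X_j|=O(f)$ for all $i\ne j$.
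\end{lem}

\begin{proof}
Since $H$ has a critical edge, the system is $(1,h)$-sparse. By Lemma \ref{boxes}(i), all sides are less than $Kf^{1/2}$. We may assume that $|X_i|\le|X_j|$ and $|X_j|>2Kf^{1/2}$.

Let $x\in X_i$, say $x\in N_i(u)$. Every $y\in X_j\setminus N_j(u)$ lies in $N_j(u')$ for some $u'\ne u$. The pair $xy$ must be bad, since otherwise $u,u',x,y$ extend to a copy of $P_0$. Hence $|X_i||X_j|/2\le f$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{zar}]
Turn $F$ into a pattern $P_F$ by making its first class the apexes, giving its second class colour $2$, and attaching to each apex a new leaf of every other colour. Let $H$ be given by Lemma \ref{gadget} for $P_0$ and $P_F$. Then $\sigma=0$, so by Theorem \ref{red} it suffices to estimate $Z_H$. We use the fact that multiplying $w$ by a constant changes $z(s,w;F)$ by at most a constant factor, as one sees by keeping the vertices of largest degree in the second class.

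Take a system attaining $Z_H(n,f)$. Discard the boxes of side less than $h$, losing weight $O(f/n)$, and then discard the unused points. By Lemma \ref{confine}, some $X_i$ has size $O(f^{1/2})$. The incidence graph between $S$ and $X_i$ has no copy of $F$ with first class in $S$, since such a copy would extend to $P_F$. Its number of edges is the weight of the system, so
\[
 Z_H(n,f)=O\big(f/n+z(f/n,f^{1/2};F)\big).
\]

Conversely, take a bipartite graph attaining $z(f/n,f^{1/2}/k;F)$. Let $X_1,\dots,X_k$ be copies of its second class, and make all pairs from different copies bad. For each non-isolated vertex $u$ of its first class, let $N_i(u)$ be the copy of its neighbourhood in $X_i$. This system contains neither pattern, so it is $H$-free by Lemma \ref{gadget}(ii). Hence $Z_H(n,f)=\Omega(z(f/n,f^{1/2};F))$.
\end{proof}

For the last theorem we need two results of Ruzsa and Szemer\'edi \cite{RuSz}. The first is the triangle removal lemma: an $N$-vertex graph with $\Omega(N^2)$ edge-disjoint triangles has $\Omega(N^3)$ triangles. The second, based on Behrend's construction \cite{Beh}, is that there are tripartite graphs with classes of size $q$ and at least $q^2e^{-O(\sqrt{\log q})}$ triangles in which every edge lies in exactly one triangle.

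\begin{proof}[\bf Proof of Theorem \ref{behrend}]
Let $k=3$. Let $P_1$ be a $4$-cycle alternating between two apexes and vertices of colours $1$ and $2$. Let $P_2$ be a $6$-cycle alternating between three apexes and vertices of colours $1$, $2$ and $3$. In both, attach to each apex a new leaf of the colour it lacks. Let $H$ be given by Lemma \ref{gadget} for $P_0,P_1,P_2$.

Put $s=n^\gamma$ and $f=sn$. Since $\sigma=0$ and $s^2=o(sn^{1/2})$, Theorem \ref{red} reduces our task to proving
\[
 sn^{1/2-o(1)}\le Z_H(n,f)=o(sn^{1/2}).
\]

For the lower bound, take a Ruzsa--Szemer\'edi graph with classes of size $q=s^{1/2+o(1)}$ and at least $s$ triangles. Replace each vertex by $\lfloor f^{1/2}/(3q)\rfloor$ points, make all pairs from different classes bad, and use $\lfloor s\rfloor$ of the triangles as boxes. As every edge lies in exactly one triangle, this system contains neither $P_1$ nor $P_2$. It is therefore $H$-free, and its weight is $sn^{1/2-o(1)}$.

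For the upper bound, fix $c>0$ and suppose that, for arbitrarily large $n$, some system counted by $Z_H(n,f)$ has weight at least $2csn^{1/2}$. Implied constants may now depend on $c$. Discard the boxes of side less than $cn^{1/2}$, and then the unused points. Weight at least $csn^{1/2}$ remains. Since $P_1$ is absent, for each $i\ne j$ the rectangles $N_i(u)\times N_j(u)$ are pairwise disjoint. Thus, by Lemma \ref{confine},
\[
 c^2f\le\sum_ud(u)^2\le|X_i||X_j|=O(f).
\]
It follows that all three sets $X_i$ have size $\Theta(f^{1/2})$. By the Cauchy--Schwarz inequality, it also follows that $\Omega(s)$ boxes remain.

Trim each box to side $d=\lceil cn^{1/2}\rceil$, and place a complete tripartite graph on its three factors. These graphs are edge-disjoint, and each splits into $d^2$ triangles. Their union has $\Omega(f)$ edge-disjoint triangles on $O(f^{1/2})$ vertices, and so has $\Omega(f^{3/2})$ triangles. At most $sd^3=o(f^{3/2})$ of these lie within a trimmed box. The edges of any other triangle come from three different boxes, and so give a copy of $P_2$. This contradicts Lemma \ref{gadget}(i).
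\end{proof}

\section{Conclusion}\label{conc}

For every $H$, Theorem \ref{turan} determines the order of $E_H(n,f)$ in terms of $\ex(n,H)$, and Theorem \ref{dich} determines the order of $D_H(n,f)$ when $f\ge n^{2-\epsilon}$. For smaller $f$ we have not evaluated $Z_H$ for every $H$. By Theorem \ref{zar}, doing so would give the order of $s^2+z(s,w;F)$ for every bipartite graph $F$ and all $s\le w$.

Chromatic number four is the least possible in Theorems \ref{zar} and \ref{behrend}. Indeed, let $H$ be $3$-chromatic, and let $v$ be an end of a critical edge. If $H$ contains a triangle, it has no homomorphism to $M_2=C_5$. Otherwise the neighbourhood of $v$ is independent, and there is a homomorphism to $M_2$ sending only $v$ to $u$. In either case, one of the bounds in \eqref{rs} is attained.

We do not know the order of $D_H(n,f)$ throughout the range for every complete multipartite graph. The missing ingredient is the right condition on bad pairs in Lemma \ref{boxes}(ii) when $a\ge3$. It would also be interesting to know whether the bad pairs matter when $H$ has no homomorphism to $M_k$. In that case, does Theorem \ref{red} remain true if we allow only systems without bad pairs and add the term $f^{3/2}n^{-1}$?

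\end{document}
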